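\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={(\roman{enumi})},leftmargin=*}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem*{thm*}{Main Theorem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\git}{/\!\!/}
\newcommand{\sst}{\text{-}\mathrm{ss}}
\DeclareMathOperator{\Hom}{Hom}
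\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{\textbf{Moduli of semistable constellations for reductive groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $\theta$-semistable $(G,h)$-constellations on an affine
$G$-scheme $X$ have a good moduli space whenever they form a bounded family.
This space is projective over a product of symmetric powers of $X\git G$.
As a consequence, for generic $\theta$ the moduli space of Becker--Terpereau
\cite{BT} is projective over $X\git G$.
\end{abstract}

\tableofcontents

\section{Introduction}

A quotient singularity $X\git G$ can often be improved by passing to a moduli
space of equivariant sheaves on $X$. For finite $G$, the standard choices are
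the moduli spaces of $G$-constellations \cite{CI}, which depend on a stability
parameter and are projective over $X/G$. For infinite reductive $G$, Becker
and Terpereau \cite{BT} constructed a quasi-projective moduli space of
\emph{stable} constellations together with a morphism to $X\git G$, and
proposed it as a candidate for a resolution of singularities.

In their theory the parameter $\theta$ has infinitely many coordinates, and
the construction goes through an approximating GIT problem. Terpereau and
Zamora \cite{TZ} showed that the two notions of stability do not agree. To our
knowledge, two problems have remained open: to construct a moduli space of
\emph{semistable} constellations, and to decide whether the morphism to
$X\git G$ is projective for generic $\theta$, as a resolution should be. We
solve both, in the following setting.

\begin{defn}\label{def:admissible}
Let $G$ be a reductive group over an algebraically closed field $k$ of
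characteristic $0$. An associative $k$-algebra $A$ with a rational $G$-action
is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*),start=0]
\item $A\otimes R$ is left noetherian for every commutative noetherian
$k$-algebra $R$;
\item there is a finitely generated subalgebra $Z\subset A^G$, central in $A$,
over which every isotypic component of $A$ is a finite module.
\end{enumerate}
We fix such a $Z$ and put $Y=\Spec Z$.
\end{defn}

The main example is $A=k[X]$ for an affine $G$-scheme $X$ of finite type, with
$Y=X\git G$. Let $\{V_\rho\}_{\rho\in I}$ be the irreducible representations
of $G$, and let $\triv\in I$ be the trivial one. For a rational $G$-module
$F$, put $F_\rho=\Hom_G(V_\rho,F)$. The \emph{Hilbert function} of $F$ is
$\rho\mapsto\dim F_\rho$. We fix a nonzero function $h\colon I\to\bN$.

\begin{defn}\label{def:stability}
A \emph{constellation} is a finitely generated $G$-equivariant $A$-module with
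Hilbert function $h$. A \emph{parameter} is a function $\theta\colon I\to\bR$
that vanishes where $h$ does, is negative at only finitely many $\rho$, and
satisfies $\sum_\rho\theta_\rho h(\rho)=0$.

For $0\le h'\le h$ put $\theta(h')=\sum_\rho\theta_\rho h'(\rho)$, and write
$\theta(F')$ for the value on the Hilbert function of a module $F'$. A
constellation $F$ is \emph{$\theta$-semistable} if $\theta(F')\ge0$ for all
equivariant submodules $F'$, and \emph{$\theta$-stable} if moreover equality
holds only for $0$ and $F$. We call $\theta$ \emph{bounded} if there is a
finite set $D\subset I$ such that every $\theta$-semistable constellation is
generated by its isotypic components indexed by $D$.
\end{defn}

\begin{thm*}[Lemma \ref{lem:bounded}, Theorems \ref{thm:gms},
\ref{thm:projective}, \ref{thm:walls}]
Let $A$ be admissible and let $\theta$ be a parameter.
\begin{enumerate}
\item If $\theta$ has only finitely many zeros on the support of $h$, or if
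every $\theta$-semistable constellation is stable, then $\theta$ is bounded.
\item If $\theta$ is bounded, the stack of $\theta$-semistable constellations
is a GIT semistable quotient stack. Its good moduli space $M_\theta$
parametrizes S-equivalence classes, and is projective over a finite product of
symmetric powers of $Y$.
\item If $h(\triv)=1$ and every $\theta$-semistable constellation is stable,
then $M_\theta$ carries a universal family and is projective over $Y$.
\item Let $h(\triv)=1$ and let $D\subset I$ be finite. Among the parameters
that are positive on the support of $h$ outside $D$, the hypothesis of (iii)
holds away from finitely many hyperplanes.
\end{enumerate}
\end{thm*}

For $A=k[X]$, the space in (iii) is the moduli space of \cite{BT}. The case
$D=\{\triv\}$ gives the invariant Hilbert scheme \cite{AB}, and recovers the
projectivity of its Hilbert--Chow morphism \cite{Brion}.

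The proof embeds the semistable stack as a closed substack of one of King's
stacks \cite{King}. The point is the choice of King's weight. A finitely
supported approximation of $\theta$ preserves any finite list of strict
inequalities, but it can destroy the equalities $\theta(F')=0$, however close
it is. We observe that these equalities span a finite-dimensional rational
space which does not depend on the truncation. They can therefore be restored
exactly, by a small correction in a fixed finite set of coordinates
(Proposition \ref{prop:character}). So $\theta$-semistability is a GIT notion
after all, though not in general for the linearizations of \cite{BT,TZ}.

\subsection*{Related works}

King \cite{King} constructs moduli of semistable representations of finite
quivers, which include constellations for finite groups \cite{CI}. The method
of embedding a moduli problem into King's by an exact or left exact functor
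goes back to \'Alvarez-C\'onsul and King \cite{AK}.

That finitely many degrees determine a quotient with given Hilbert function is
the basic step in the construction of Hilbert and Quot schemes by
Artin--Zhang \cite{AZ}, Haiman--Sturmfels \cite{HS}, Alexeev--Brion \cite{AB}
and Jansou \cite{Jansou}. Proposition \ref{prop:relations} is the version that
we need. We prove it in order to treat commutative and graded algebras
together.

The reduction of stability to finitely many Hilbert functions of submodules
(Lemma \ref{lem:sigma}) is an idea of \cite{BT}. Terpereau and Zamora
\cite{TZ} compare the Harder--Narasimhan filtrations for $\theta$ and for its
GIT approximations. The definition of semistability is sometimes phrased using
only modules and submodules generated in the degrees where $\theta<0$. By
Lemma \ref{lem:bounded}, this agrees with Definition \ref{def:stability} when
$\theta$ has no zero on the support of $h$.

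\subsection*{Limitations}

Boundedness is necessary for a good moduli space of finite type to exist, and
it can fail when $\theta$ has infinitely many zeros (Example
\ref{ex:unbounded}). Part (iii) fails if infinitely many $\theta_\rho$ are
allowed to be negative, and for nongeneric $\theta$ the stable locus need not
be proper over $Y$ (Example \ref{ex:node}). We make no claim about smoothness
or irreducibility of $M_\theta$.

\subsection*{Vistas}

It is natural to ask when some component of $M_\theta$ resolves $X\git G$,
particularly when the invariant Hilbert scheme does not. The wall-crossing
morphisms of Theorem \ref{thm:walls} give a way to compare the candidates.

\subsection*{Notation}

Tensor products without a subscript are over $k$. The letter $R$ denotes a
commutative $k$-algebra, and $\kappa(s)$ is the residue field at
$s\in\Spec R$. An \emph{$(A,G)$-module over $R$} is a left
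$A\otimes R$-module with a compatible, rational, $R$-linear action of $G$.
Submodules are always equivariant. The letters $D$ and $E$ denote finite
subsets of $I$.

\section{Equivariant modules and base-change}

\subsection{Truncation}

Put $P_\rho=A\otimes V_\rho$. For an $(A,G)$-module $F$ over $R$ we have
$\Hom(P_\rho\otimes R,F)=F_\rho$. As $G$ is linearly reductive,
$F\mapsto F_\rho$ is exact and commutes with direct sums and base-change.

\begin{notn}
We set
\[
P_E=\bigoplus_{\rho\in E}P_\rho,\qquad
\Lambda_E=\End(P_E)^{\mathrm{op}},\qquad
F_E=\bigoplus_{\rho\in E}F_\rho .
\]
Then $F_E$ is a left $\Lambda_E\otimes R$-module. The projections of $P_E$ are
orthogonal idempotents, which split any $\Lambda_E$-module as
$N=\bigoplus_{\rho\in E}N_\rho$. The functor $F\mapsto F_E$ has the left
adjoint $L_EN=P_E\otimes_{\Lambda_E}N$. It commutes with base-change, and
$(L_EN)_E=N$.
\end{notn}

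We say that $F$ is \emph{generated in $E$} if the counit $L_EF_E\to F$ is
surjective, and \emph{presented in $E$} if it is bijective. The counit is an
isomorphism on sums of the modules $P_\rho\otimes R$ with $\rho\in E$, and both
functors are right exact. So the two conditions mean that $F$ is a quotient of
such a sum, respectively the cokernel of a map between two such sums. In
particular, they persist when $E$ is enlarged. By (A0), a finitely generated
$(A,G)$-module over a noetherian $R$ is presented in some $E$.

For $D\subset E$, a $\Lambda_E$-module $N$ is \emph{generated in $D$} if it is
generated by $N_D=\bigoplus_{\rho\in D}N_\rho$. Both $L_E$ and $F\mapsto F_E$
preserve generation in $D$.

\begin{lemma}\label{lem:truncation}
\leavevmode
\begin{enumerate}
\item The algebra $\Lambda_E$ is a finite module over the central image of
$Z$. In particular, it is a finitely generated $k$-algebra.
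\item If a $\Lambda_E\otimes R$-module $N$ is finite over $R$, then $L_EN$ is
finitely generated and $(L_EN)_\rho$ is finite over $R$ for every $\rho\in I$.
\item If $N'\subset F_E$ is a submodule, the submodule $F'\subset F$ that it
generates satisfies $F'_E=N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $(P_\sigma)_\rho=\Hom_G(V_\rho\otimes V_\sigma^*,A)$ is finite over
$Z$ by (A1). This gives (i). It also gives (ii), since $(L_EN)_\rho$ is a
quotient of $(P_E)_\rho\otimes_ZN$. In (iii), $F'$ is the image of
$L_EN'\to F$, and truncation is exact.
\end{proof}

\subsection{Hilbert functions in families}

We use generic flatness in the following form: if $R$ is a domain of finite
type over $k$, then every finitely generated $A\otimes R$-module becomes flat
over $R$ after inverting a nonzero element of $R$. This follows from (A0) by
\cite[Thm.~0.1]{ASZ}. For $A=k[X]$ it is Grothendieck's theorem.

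\begin{lemma}\label{lem:flattening}
Let $R$ be of finite type over $k$, and let $F$ be a finitely generated
$(A,G)$-module over $R$ such that every $F_\rho$ is finite over $R$.
\begin{enumerate}
\item The fibers $F\otimes_R\kappa(s)$ have only finitely many Hilbert
functions, and each one occurs on a constructible subset of $\Spec R$.
\item There is a locally closed subscheme of $\Spec R$ through which
$\Spec R'\to\Spec R$ factors if and only if $F_\rho\otimes_RR'$ is locally
free of rank $h(\rho)$ for all $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any integral closed subscheme, the restriction of $F$ is flat over a dense
open subset. Over that subset all the $F_\rho$ are finite and flat, hence of
constant rank. Noetherian induction gives (i).

For a single $\rho$, the condition in (ii) is represented by a locally closed
subscheme $S_\rho$, defined by Fitting ideals. By (i), there is a finite set
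$E$ on which $h$ differs from every other Hilbert function of a fiber. Put
$S'=\bigcap_{\rho\in E}S_\rho$. For any $\rho$, the subscheme $S'\cap S_\rho$
has the same points as $S'$, so it is closed in $S'$. The intersection of
these closed subschemes has the required property.
\end{proof}

\section{The stack of constellations}

\begin{defn}
A \emph{family of constellations} over a noetherian $R$ is a finitely
generated $(A,G)$-module $F$ over $R$ such that $F_\rho$ is locally free of
rank $h(\rho)$ for all $\rho$. We write $\cM_h(R)$ for the groupoid of
families, and $\cM_h^D(R)$ for those generated in $D$.
\end{defn}

\begin{notn}
Let $\Rep_E$ be the affine scheme of $\Lambda_E$-module structures with
$N_\rho=k^{h(\rho)}$. It is of finite type by Lemma \ref{lem:truncation}(i),
and $\GL_E=\prod_{\rho\in E}\GL_{h(\rho)}$ acts on it by change of basis. For
$D\subset E$, the modules generated in $D$ form an invariant open subscheme
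$\Rep_E^D$.
\end{notn}

\begin{prop}\label{prop:relations}
For every $D$ there is $E\supset D$ such that every family of constellations
generated in $D$ is presented in $E$.
\end{prop}

\begin{proof}
We first treat families over fields. Put
$\mathbf F=\bigoplus_\rho k^{h(\rho)}\otimes V_\rho$. An equivariant linear
map $A\otimes\mathbf F\to\mathbf F\otimes R$ is a collection of linear maps
$(A\otimes\mathbf F)_\rho\to R^{h(\rho)}$. The module axioms are polynomial
equations in their coefficients, because each element of $A\otimes\mathbf F$
has only finitely many isotypic components. Hence the $(A,G)$-module
structures on $\mathbf F$ form an affine scheme $S_\infty$, usually not
noetherian. Truncation gives morphisms $S_\infty\to\Rep_E$. Write $F_s$ for
the module over $\kappa(s)$ at a point $s\in S_\infty$.

Give $S_\infty$ the constructible topology. It is compact
\cite[Tag 0901]{Stacks}, and the preimage of a constructible subset of any
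$\Rep_E$ is open and closed. The set
\[
C=\{s\mid F_s\text{ is generated in }D\}
\]
is the intersection of the preimages of the $\Rep_E^D$ for $E\supset D$, so it
is compact.

For $E\supset D$, let $C_E\subset C$ be the set where $F_s$ is presented in
$E$. If $s\in C$, the counit $L_E(F_s)_E\to F_s$ is surjective. It is
bijective exactly when its source has Hilbert function $h$. This is a
constructible condition on $\Rep_E$, by Lemmas \ref{lem:truncation}(ii) and
\ref{lem:flattening}(i) applied to the universal module. Thus $C_E$ is open in
$C$. Each $F_s$ with $s\in C$ is finitely generated, so the $C_E$ form a
directed cover of $C$. By compactness, $C=C_E$ for some $E$. Every
constellation over a field is a base-change of some $F_s$, which settles the
case of fields.

Now let $F$ be a family over a noetherian $R$, generated in $D$, and let $K$
be the kernel of the surjection $L_EF_E\to F$. Since $F_\rho$ is projective,
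$K_\rho$ is a direct summand of the finite $R$-module $(L_EF_E)_\rho$. Its
fibers vanish by the case of fields. So $K=0$ by Nakayama's lemma.
\end{proof}

\begin{prop}\label{prop:closed}
Let $D\subset E$ be as in Proposition \ref{prop:relations}. Truncation
identifies $\cM_h^D$ with $[S/\GL_E]$ for an invariant closed subscheme
$S\subset\Rep_E^D$.
\end{prop}

\begin{proof}
Truncation is fully faithful on modules presented in $E$. Its essential image
on $\cM_h^D(R)$ consists of the $N$ generated in $D$ for which $L_EN$ is a
family of constellations. By Lemma \ref{lem:flattening}(ii), this condition
defines an invariant locally closed subscheme $S\subset\Rep_E^D$.

To see that $S$ is closed, let $R$ be a discrete valuation ring and let
$N\in\Rep_E^D(R)$ have generic fiber in $S$. Let $F$ be the quotient of $L_EN$
by its $R$-torsion. Each $F_\rho$ is finite and torsion-free of rank
$h(\rho)$, so $F$ is a family of constellations generated in $D$. As $N$ is
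torsion-free, $F_E=N$. Proposition \ref{prop:relations} now gives
$L_EN\cong F$, that is, $N\in S(R)$.
\end{proof}

\begin{coroll}\label{cor:algebraic}
The stack $\cM_h$ is algebraic and locally of finite type over $k$. It is the
directed union of the open substacks $\cM_h^D$, which are of finite type.
\end{coroll}

\begin{proof}
A family $F$ is generated in some $E\supset D$. It is then generated in $D$
exactly where $F_E$ is, and this is an open condition on the base. Apply
Proposition \ref{prop:closed}.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $\Sigma_D$ be the set of Hilbert functions of submodules $F'\subset F$,
where $F\in\cM_h^D(k)$ and $F'$ is generated in $D$. Then $\Sigma_D$ is
finite.
\end{lemma}

\begin{proof}
Any such $F'$ is generated by $h(\rho)$ vectors of $F_\rho$ for each
$\rho\in D$. The choices of a point of $S$ and of such vectors form a scheme
of finite type. Over it, take the quotient of the universal family by the
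submodule generated by the universal vectors. This quotient commutes with
base-change, so every $F/F'$ is one of its fibers. Apply Lemma
\ref{lem:flattening}(i) on a finite affine cover.
\end{proof}

\section{Moduli spaces}

For $\psi\colon I\to\bR$ put $\|\psi\|=\sum_\rho|\psi_\rho|\,h(\rho)$. A
parameter has $\|\theta\|<\infty$, and $|\psi(h')|\le\|\psi\|$ whenever
$0\le h'\le h$.

\subsection{Replacing the parameter by a character}

\begin{lemma}\label{lem:bounded}
Let $\theta$ be a parameter with $\theta_\rho\ge0$ for $\rho\notin D$.
\begin{enumerate}
\item A constellation is $\theta$-semistable if and only if $\theta(F')\ge0$
for all submodules $F'$ generated in $D$.
\item If $\theta_\rho>0$ for all $\rho\notin D$ with $h(\rho)\ne0$, then every
$\theta$-semistable constellation is generated in $D$.
\item If $D$ meets the support of $h$, then every $\theta$-stable
constellation is generated in $D$.
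\item Suppose that all $\theta$-semistable constellations are generated in
$D$. If $F$ is one of them and $F'\subset F$ has $\theta(F')=0$, then $F'$ is
generated in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a submodule $F'$, let $F''$ be the submodule generated by $F'_D$. Then
$(F'/F'')_D=0$, so $\theta(F'')\le\theta(F')$. This proves (i).

Take $F'=F$ semistable. We get $0\le\theta(F'')\le0$, so
$\theta(F'')=\theta(F/F'')=0$. In (ii), this forces $F/F''=0$. In (iii) we
have $F''\ne0$, so stability gives $F''=F$.

In (iv), $\theta$ is nonnegative on all submodules of $F'$ and of $F/F'$,
hence on all submodules of $F'\oplus F/F'$. This direct sum is therefore a
semistable constellation. It is generated in $D$, and so is its summand $F'$.
\end{proof}

Parts (ii) and (iii) prove part (i) of the Main Theorem. For $\chi\in\bZ^E$, a
finite-dimensional $\Lambda_E$-module $N$ is \emph{$\chi$-semistable} if
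$\chi(N)=0$ and $\chi(N')\ge0$ for all submodules $N'$, where
$\chi(N')=\sum_\rho\chi_\rho\dim N'_\rho$. It is \emph{$\chi$-stable} if
moreover equality holds only for $0$ and $N$.

\begin{prop}\label{prop:character}
Let $\theta$ be a bounded parameter. There are $D\subset E$ as in Proposition
\ref{prop:relations}, and $\chi\in\bZ^E$, with the following properties.
\begin{enumerate}
\item Every $\theta$-semistable constellation, and every $\chi$-semistable
point of $\Rep_E$, is generated in $D$.
\item A constellation $F$ generated in $D$ is $\theta$-semistable if and only
if $F_E$ is $\chi$-semistable.
\item If $F$ is $\theta$-semistable, then $F'\mapsto F'_E$ is an order
isomorphism from the submodules of $F$ with $\theta(F')=0$ to the submodules
of $F_E$ on which $\chi$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma^0$ consist of $h$ and of the Hilbert functions of all
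$F'\subset F$ with $F$ semistable and $\theta(F')=0$. This set involves no
choice of $D$. It is finite by Lemmas \ref{lem:bounded}(iv) and
\ref{lem:sigma}. Choose a basis $h_1,\dots,h_r\in\Sigma^0$ of its span over
$\bQ$. Then choose $D$ so large that $\theta\ge0$ outside $D$, all semistable
constellations are generated in $D$, and the restrictions $h_i|_D$ are
linearly independent. By Lemma \ref{lem:sigma}, there is $\varepsilon>0$ such
that
\begin{equation}\label{eq:gap}
|\theta(h')|>\varepsilon\qquad
\text{for all }h'\in\Sigma_D\text{ with }\theta(h')\ne0 .
\end{equation}

We claim that for all large $E\supset D$ there is $\psi\in\bQ^E$, extended by
zero to $I$, with
\begin{equation}\label{eq:psi}
\psi_\rho>0\ \text{ for }\rho\in E\setminus D,\qquad
\psi(h')=0\ \text{ for }h'\in\Sigma^0,\qquad
\|\psi-\theta\|<\varepsilon .
\end{equation}
Let $\eta>0$. Since $\|\theta\|<\infty$ and $\theta\ge0$ outside $D$, for all
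large $E$ we can pick positive rational numbers $\psi_\rho$ for
$\rho\in E\setminus D$ such that
$\sum_{\rho\notin D}|\psi_\rho-\theta_\rho|\,h(\rho)<\eta$. The remaining
coordinates have to solve
\[
\sum_{\rho\in D}\psi_\rho h_i(\rho)
=-\sum_{\rho\in E\setminus D}\psi_\rho h_i(\rho),\qquad i=1,\dots,r .
\]
This system is rational. Its matrix has rank $r$ and does not depend on $E$ or
$\eta$. As $\theta(h_i)=0$, the vector $\theta|_D$ satisfies each equation up
to an error less than $\eta$. So there is a real solution within distance
$c\eta$ of $\theta|_D$, where $c$ depends only on the matrix. Rational
solutions are dense among the real ones, and the claim follows for small
$\eta$.

Take $E$ large enough for the claim and for Proposition \ref{prop:relations},
and let $\chi$ be a positive integral multiple of $\psi$.

Let $N\in\Rep_E(k)$ be $\chi$-semistable, and let $N'\subset N$ have
$\chi(N')=0$. If $N''$ is generated by $N'_D$, then
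$\chi(N'/N'')=-\chi(N'')\le0$. But $(N'/N'')_D=0$ and $\chi>0$ on
$E\setminus D$. Hence $N'$ is generated in $D$. The case $N'=N$ completes the
proof of (i).

Let $F$ be generated in $D$. By Lemma \ref{lem:truncation}(iii) and the
argument for Lemma \ref{lem:bounded}(i), $F_E$ is $\chi$-semistable if and
only if $\psi(F')\ge0$ for all $F'\subset F$ generated in $D$. For such $F'$,
\eqref{eq:gap} and \eqref{eq:psi} show that $\psi(F')$ is nonzero with the
sign of $\theta(F')$ whenever $\theta(F')\ne0$. If $F$ is not
$\theta$-semistable, some such $F'$ has $\theta(F')<0$, so $F_E$ is not
$\chi$-semistable. If $F$ is $\theta$-semistable, every such $F'$ either has
$\theta(F')>0$ or has its Hilbert function in $\Sigma^0$. In both cases
$\psi(F')\ge0$. This proves (ii).

The map in (iii) is well defined by \eqref{eq:psi}. By Lemma
\ref{lem:bounded}(iv), $F'$ is recovered as the submodule generated by $F'_E$.
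Conversely, let $N'\subset F_E$ have $\chi(N')=0$. We saw that $N'$ is
generated in $D$, so the submodule $F'$ that it generates has its Hilbert
function in $\Sigma_D$. Since $F'_E=N'$, we have $\psi(F')=0$, and
\eqref{eq:gap} gives $\theta(F')=0$.
\end{proof}

By (iii), a semistable $F$ has a finite maximal chain of submodules with
$\theta=0$. Let $\gr F$ be the direct sum of the successive quotients. It is a
semistable constellation, and its truncation is the sum of the stable factors
of $F_E$. By Proposition \ref{prop:closed}, it does not depend on the chain up
to isomorphism. We call $F$ and $F'$ \emph{S-equivalent} if
$\gr F\cong\gr F'$.

\subsection{The good moduli space}

We recall King's theorem \cite[Props.~3.1, 3.2]{King}. Regard $\chi$ as the
character $\prod_\rho\det^{\chi_\rho}$ of $\GL_E$. A point of $\Rep_E$ is GIT
semistable (respectively stable, modulo scalars) for this character if and
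only if the module is $\chi$-semistable (respectively $\chi$-stable). Two
semistable points have the same image in the GIT quotient if and only if they
have the same stable factors. King states this for quivers. It applies here
because $\Lambda_E$ is a quotient of the path algebra of a finite quiver with
vertex set $E$, so that $\Rep_E$ is an invariant closed subscheme of a space
of quiver representations.

\begin{thm}\label{thm:gms}
Let $\theta$ be a bounded parameter.
\begin{enumerate}
\item The $\theta$-semistable constellations are the $k$-points of an open
substack $\cM_h^{\theta\sst}\subset\cM_h$. It is isomorphic to
$[\overline S^{\chi\sst}/\GL_E]$ for an invariant closed subscheme
$\overline S\subset\Rep_E$.
\item This stack has a good moduli space $M_\theta$, which is projective over
$B=\Spec k[\Rep_E]^{\GL_E}$. A power of
$\bigotimes_{\rho\in E}(\det F_\rho)^{\otimes\chi_\rho}$ descends to an ample
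line bundle on $M_\theta$.
\item The $k$-points of $M_\theta$ are the S-equivalence classes. The stable
constellations form an open subscheme, which is their coarse moduli space.
\end{enumerate}
Conversely, if the semistable constellations for some parameter are the
$k$-points of an open substack with a good moduli space of finite type, then
that parameter is bounded.
\end{thm}

\begin{proof}
Take $D,E,\chi$ from Proposition \ref{prop:character} and $S$ from Proposition
\ref{prop:closed}. Let $\overline S$ be the scheme-theoretic closure of $S$ in
$\Rep_E$. As $S$ is closed in $\Rep_E^D$, we have
$\overline S\cap\Rep_E^D=S$. By Proposition \ref{prop:character}(i),
\[
\overline S^{\chi\sst}=\overline S\cap\Rep_E^{\chi\sst}
=S\cap\Rep_E^{\chi\sst}.
\]
By Proposition \ref{prop:character}(i) and (ii), the corresponding open
substack of $\cM_h^D$ has exactly the $\theta$-semistable constellations as
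its $k$-points. This proves (i).

The GIT quotient
\[
M_\theta=\Proj\bigoplus_{m\ge0}k[\overline S]^{\GL_E,\chi^m}
\]
is a good moduli space of this stack \cite[Thm.~13.6]{Alper}, and a power of
the linearization descends to an ample line bundle. It is projective over
$\Spec k[\overline S]^{\GL_E}$, which is closed in $B$ by linear reductivity.
This gives (ii). Part (iii) follows from King's theorem and Proposition
\ref{prop:character}(iii), the quotient of the stable locus being geometric.

For the converse, a good moduli space morphism is quasi-compact. So the open
substack is quasi-compact, and lies in some $\cM_h^D$ by Corollary
\ref{cor:algebraic}.
\end{proof}

\subsection{Projectivity over the affine quotient}

Let $N$ be a $Z\otimes R$-module that is locally free of rank $m$ over $R$.
The norm $z\mapsto\det(z\mid N)$ defines a morphism $\Spec R\to\Sym^mY$
\cite[Exp.~XVII, \S6.3]{SGA4}. On geometric points it gives the support of $N$
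with multiplicities. Put $Y_E=\prod_{\rho\in E}\Sym^{h(\rho)}Y$. The modules
$N_\rho$ give an invariant morphism $\Rep_E\to Y_E$, hence a morphism
$B\to Y_E$. In the same way, the modules $F_\rho$ give a morphism
$M_\theta\to Y_{D'}$ for every finite $D'\subset I$.

\begin{lemma}\label{lem:finite}
The morphism $B\to Y_E$ is finite.
\end{lemma}

\begin{proof}
It is affine and of finite type, so it is enough to check the valuative
criterion for universal closedness. Let $O$ be a valuation ring over $k$ with
algebraically closed fraction field $K$. Take a $K$-point of $B$ whose image
extends to an $O$-point of $Y_E$, and lift it to a module $N\in\Rep_E(K)$. The
characteristic polynomial of any $z\in Z$ on $N$ has coefficients in $O$, so
its eigenvalues lie in $O$.

By Lemma \ref{lem:truncation}(i), any $\lambda\in\Lambda_E$ commutes with $Z$
and satisfies a monic equation over $Z$. Triangularizing $\lambda$ and $Z$
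simultaneously, we see that the eigenvalues of $\lambda$ are integral over
$O$. So its trace lies in $O$. These traces generate $k[B]$, by the theorem
that invariants of quiver representations are generated by traces along
oriented cycles \cite[Thm.~1]{LP} and by linear reductivity. Hence the
$K$-point extends over $O$.
\end{proof}

\begin{thm}\label{thm:projective}
Let $\theta$ be a parameter.
\begin{enumerate}
\item If all $\theta$-semistable constellations are generated in a finite set
$D'$, then $M_\theta\to Y_{D'}$ is projective.
\item If $h(\triv)=1$ and every $\theta$-semistable constellation is stable,
then the morphism $M_\theta\to Y$ sending $F$ to the support of $F^G$ is
projective, and $M_\theta$ carries a universal family.
\end{enumerate}
\end{thm}

\begin{proof}
In case (ii), $\theta$ is bounded by Lemma \ref{lem:bounded}(iii), and we put
$D'=\{\triv\}$, so that $Y_{D'}=Y$. In both cases we may take $E\supset D'$ in
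Proposition \ref{prop:character}. By Theorem \ref{thm:gms} and Lemma
\ref{lem:finite}, $M_\theta\to Y_E$ is proper.

Let $F$ be semistable. The generalized eigenspaces of $Z$ decompose $F_E$ into
a direct sum of $\Lambda_E$-modules. In case (i), each summand is generated in
$D'$. In case (ii), there is only one summand, because $F_E$ is stable. Either
way, every point of $Y$ in the support of $F_E$ lies in the support of
$F_{D'}$.

Let $T\subset Y_E$ be the locus of cycles with this property. Write
$n=\sum_{\rho\in E}h(\rho)$ and $n'=\sum_{\rho\in D'}h(\rho)$. The preimage of
$T$ under the finite surjection $Y^n\to Y_E$ is the locus where each
coordinate equals one of the $n'$ coordinates belonging to $D'$. This is a
finite union of graphs of morphisms $Y^{n'}\to Y^{n-n'}$. Therefore $T$ is
closed in $Y_E$ and proper over $Y_{D'}$. The image of $M_\theta$ lies in $T$,
so $M_\theta\to Y_{D'}$ is proper. It is projective because $M_\theta$ has an
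ample line bundle.

In case (ii), $\GL_E/\Gm$ acts on $\overline S^{\chi\sst}$ with closed orbits
and trivial stabilizers. So the quotient map to $M_\theta$ is a principal
bundle, by Luna's slice theorem. Let $F$ be the tautological family. Then
$F_\triv$ is a line bundle, and scalars act trivially on
$F\otimes F_\triv^{-1}$. This family descends to $M_\theta$.
\end{proof}

\subsection{Variation of the parameter}

Let $\Theta_D$ be the convex set of parameters with $\theta_\rho>0$ for all
$\rho\notin D$ in the support of $h$, with the topology given by $\|\cdot\|$.
Its \emph{walls} are the loci $\theta(h')=0$ for
$h'\in\Sigma_D\setminus\{0,h\}$. Although $\Theta_D$ is usually
infinite-dimensional, there are only finitely many walls by Lemma
\ref{lem:sigma}.

\begin{thm}\label{thm:walls}
Let $\theta,\theta_0\in\Theta_D$.
\begin{enumerate}
\item The stack $\cM_h^{\theta\sst}$ depends only on the signs of $\theta$ on
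$\Sigma_D$.
\item If $\theta$ lies on no wall, every $\theta$-semistable constellation is
stable. If $h(\triv)=1$, such parameters form a dense open subset of
$\Theta_D$.
\item If $\theta(h')\ge0$ implies $\theta_0(h')\ge0$ for all $h'\in\Sigma_D$,
then there is a natural projective morphism $M_\theta\to M_{\theta_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{lem:bounded}(i) and (ii). By Lemma
\ref{lem:bounded}(iv), a submodule with $\theta=0$ of a semistable
constellation has its Hilbert function in $\Sigma_D$. This gives the first
claim of (ii).

If $h(\triv)=1$, no $h'\in\Sigma_D\setminus\{0,h\}$ is proportional to $h$. So
there is a finitely supported function $\psi$ on the support of $h$ with
$\psi(h)=0$ and $\psi(h')\ne0$ for all these $h'$. For small $t\neq0$, the
parameter $\theta+t\psi$ lies in $\Theta_D$ and on no wall. The walls are
closed, and the second claim follows.

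In (iii) we have $\cM_h^{\theta\sst}\subset\cM_h^{\theta_0\sst}$. The induced
morphism of good moduli spaces lies over $Y_D$, so it is projective by Theorem
\ref{thm:projective}(i).
\end{proof}

\section{Examples}

\subsection{Constellations on affine schemes}

Let $X$ be an affine $G$-scheme of finite type. Then $A=k[X]$ is admissible
with $Z=A^G$, by Hilbert's basis theorem and his finiteness theorems for
invariants and covariants. Theorems \ref{thm:projective} and \ref{thm:walls}
give the following.

\begin{coroll}
Let $h(\triv)=1$, and let $\theta\in\Theta_D$ lie on no wall. Then the moduli
space of $\theta$-stable $(G,h)$-constellations on $X$ is projective over
$X\git G$. \qed
\end{coroll}

\begin{example}[Invariant Hilbert schemes]
Let $h(\triv)=1$ and $D=\{\triv\}$. The constellations generated in $D$ are
the quotients of $A$ by invariant ideals with Hilbert function $h$. Their only
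submodules generated in $D$ are zero and the whole module. So there are no
walls, and $M_\theta$ is the invariant Hilbert scheme for all
$\theta\in\Theta_D$.
\end{example}

\begin{example}[A parameter on a wall]\label{ex:node}
Let $\Gm$ act on $A=k[x,y]$ with $\deg x=1$ and $\deg y=-1$, so that
$Y=\bA^1$. Take $h\equiv1$ on $I=\bZ$. A constellation has a basis $(e_i)$
with
\[
xe_i=a_ie_{i+1},\qquad ye_{i+1}=b_ie_i,
\]
where $t=a_ib_i\in Y$ does not depend on $i$. Finite generation means that
$a_i\ne0$ for $i\gg0$ and $b_i\ne0$ for $i\ll0$. For each $t\ne0$ there is one
constellation, and it is simple.

Put $s_i=\sum_{j>i}\theta_j$. A submodule is a sum of spans of intervals of
basis vectors. It follows that $F$ is semistable if and only if, for all $i$,
$b_i=0$ implies $s_i\ge0$ and $a_i=0$ implies $s_i\le0$.

Take $\theta_0=\theta_1=-1$ and $\theta_{-j}=\theta_{j+1}=2^{-j}$ for $j\ge1$.
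Then $s_i$ has the sign of $i$. Over $t=0$ there are three semistable
constellations, given by $(a_0,b_0)=(1,0)$, $(0,1)$ and $(0,0)$. They are
S-equivalent and none is stable. Thus $M_\theta\to\bA^1$ is bijective, while
the stable locus maps onto $\bA^1\setminus\{0\}$ and is not proper over $Y$.
Any perturbation of $\theta$ with $s_0\ne0$ destabilizes the third
constellation. This is why \eqref{eq:psi} requires exact vanishing.

Now take $s_i=2^{-|i|}$ and $\theta_i=s_{i-1}-s_i$. This $\theta$ is summable,
but it is negative for all $i\le0$. Semistability forces $a_i\ne0$ for all
$i$, which for $t=0$ contradicts finite generation. So all semistable
constellations are stable, yet their image in $Y$ is not closed.
\end{example}

\begin{example}[An unbounded parameter]\label{ex:unbounded}
Let $\Gm$ act on $A=k[x]$ with $\deg x=2$, and let $h$ be the indicator
function of $\bN$. Put $\theta_0=-1$, $\theta_{2j}=2^{-j}$ for $j\ge1$, and
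$\theta_i=0$ otherwise. With $e_i$ of degree $i$, the constellations
\[
Ae_0\oplus(A/x^n)e_1\oplus Ae_{2n+1},\qquad n\ge1,
\]
are all semistable, and they are not generated in a common finite set.
\end{example}

\subsection{Graded modules over noncommutative algebras}

Let $A$ be a connected graded algebra satisfying (A0), that is, a strongly
noetherian one. It is admissible for $G=\Gm$ and $Z=k$, and $Y$ is a point.

\begin{coroll}
Let $\theta$ be a parameter with finitely many zeros on the support of $h$.
Then the $\theta$-semistable graded $A$-modules with Hilbert function $h$ have
a good moduli space that is projective over $k$. \qed
\end{coroll}

For $h(0)=1$ and $\theta\in\Theta_{\{0\}}$, this space is the Hilbert scheme
of graded cyclic modules of Artin and Zhang \cite[\S E4]{AZ}.

\end{document}
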